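# Dispersive Transport in Highly Aligned Polymer Films Arbitrarily Close to Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of hole transport in the random-walk model of Kambili and Walker, in which polymer chains are deposited at random, perpendicular to the field. In the jammed film the current has a plateau and the transit time is Gaussian at every field. At every lower density at which the voids are subcritical there is a sharp critical field. Beyond it the drift velocity vanishes and the collected charge obeys the Scher–Montroll laws. This critical field does not diverge as the film fills up. It has a closed-form upper bound, and it converges to a limit given by a transfer matrix of the one-dimensional deposition problem. Above that limit the mobility is discontinuous at jamming, in contrast with ordinary percolation. For the parameters of the original simulations, a thick film is non-dispersive only if it is exactly jammed.

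---

Time-of-flight measurements on polyfluorene show non-dispersive hole transport, with a mobility that rises when the chains are aligned [1]. Kambili and Walker [2] modelled such a film by rigid chains deposited at random, on which a hole performs a biased random walk. Their simulations of 100 layers show a current plateau at the highest attainable density, about 77%, and its loss when the density or the field is lowered. Later simulations included energetic disorder [3]. These studies leave open whether a thick film has a true transition, and where it lies.

The closest earlier theory concerns Bernoulli percolation. Barma and Dhar [4] predicted that dead ends stop the drift above a critical field. Refs. [5,6] proved that the velocity is positive at weak fields and zero at strong ones. Fribergh and Hammond [7] proved that the transition is sharp, and found the displacement exponent and the Gaussian regime; they have since refined the trap geometry in three or more dimensions [8]. In that model the critical field diverges as the lattice fills up [7], and the velocity is differentiable at full occupation [9]. These theorems do not cover deposited chains, whose bonds are dependent. For chains, percolation has been studied numerically [10], and jammed packings are known to percolate [11].

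In this paper we establish the transition for the chain model, and show that near maximum density it is unlike the Bernoulli one. A jammed film has no dead ends, but it already contains long channels with closed side walls. A few missing chains can turn such a channel into a trap. Approaching jamming therefore makes traps rarer without removing the exponential tail of their depths. From [7] we take the strategy of combining a trap-depth exponent with a spectral estimate for the walk outside traps, and from [12] the method of regeneration times.

The film is built on $\mathbb Z^2$, with $x$ the direction of transport. A *position* is a run of $L\ge2$ consecutive sites in a column. Each position has an independent exponential arrival time of mean one, at which a chain is placed there unless it would overlap an earlier chain. Different columns are thus independent. Stopping at time $s$ gives a covered fraction $\phi(s)$, which increases to the jamming density $\phi_J$ at $s=\infty$. A lattice edge is *open* if it joins two sites of one chain, or two covered sites in adjacent columns. As in [2], there is no hopping between chains along $y$.

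Write $H_a=\{x\ge a\}$. The hole starts at the origin and attempts hops with positive probabilities $p_{+x}$, $p_{-x}$ and $p_{+y}=p_{-y}$. It stays in place if the edge is closed or leads out of $H_0$. We measure the field by
$$\beta=p_{+x}/p_{-x}>1 .$$
Our film has infinite height, where that of [2] is periodic. Let $x_t$ be the column of the hole after $t$ steps, and $T_d$ the time at which it reaches column $d$. If the origin is empty, we set $T_d=\infty$.

Let $S(z)$ be the open cluster of a covered site $z$ within $H_{x(z)}$. We call $z$ *free* if $S(z)$ is infinite. Otherwise $S(z)$ is a *trap*, whose *depth* is its largest $x$-coordinate minus $x(z)$. We write $P$ for the joint law of film and walk, and $P^*$ for this law conditioned on the origin being free. The current defined in [2] is the increment in time of the collected charge
$$Q_d(t)=d^{-1}E^*\big[x_{\min(t,T_d)}\big].$$

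A *void* is a connected cluster of dual edges that cross closed edges. Voids shrink as $s$ grows. Let $s_c$ be the infimum of the times at which the void of a given dual vertex has finite mean diameter, and put $\phi_c=\phi(s_c)$.

Our first result concerns the densest film.

**Theorem 1.** *In the jammed film, for every $\beta>1$, there are $v,\sigma>0$ such that under $P^*$*
$$x_t/t\to v\ \text{ a.s.},\qquad Q_d(\lfloor bd\rfloor)\to\min(vb,1)\quad(b>0),\tag{1}$$
$$\frac{T_d-d/v}{\sigma\sqrt d}\Rightarrow\mathcal N(0,1).\tag{2}$$

The second limit in (1) is the current plateau. The loss of the plateau at weak fields, reported in [2], therefore cannot persist in thick jammed films. Below jamming the field matters, and it is a strong field that causes dispersion.

**Theorem 2.** *We have $\phi_c<\phi_J$. For each $\phi\in(\phi_c,\phi_J)$ there is $\beta_c(\phi)\in(1,\infty)$, depending only on $\phi$ and $L$, with the following properties. Put $\alpha=\ln\beta_c/\ln\beta$.*

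*(a) If $\alpha>1$, then (1) holds with $v>0$. If $\alpha>2$, then (2) holds too.*

*(b) If $\alpha<1$, then under $P^*$ we have $x_t/t\to0$ a.s. and $\ln T_d/\ln d\to1/\alpha$ in probability. For $t=\lfloor d^b\rfloor$ and $d\to\infty$,*
$$Q_d(t)=\frac{t^{\alpha+o(1)}}{d}\quad(0<b<1/\alpha),\qquad 1-Q_d(t)=d\,t^{-\alpha+o(1)}\quad(b>1/\alpha).\tag{3}$$

Equation (3) is the integrated form of the Scher–Montroll currents $t^{-(1-\alpha)}$ and $t^{-(1+\alpha)}$ [13].

To describe the dependence on density we need the statistics of one column. Two consecutive chains with $g\ge0$ empty sites between them define a *gap* of size $g$, consisting of $g+1$ closed vertical edges. Gaps in adjacent columns *touch* if they have edges at a common height. Voids correspond exactly to clusters of touching gaps.

With $q=e^{-s}$, a given run of $k\ge L-1$ sites is empty with probability $q^{k-L+1}\Phi(q)$, where [14]
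$$\Phi(q)=\exp\Big[-2\sum_{j=1}^{L-1}\frac{1-q^j}{j}\Big].$$
A gap of size $g<L$ is created when a chain lands $g$ sites from either end of an empty run. This happens at rate $2q^{g+1}(1-q)\Phi(q)$ per site. The gap densities at jamming are therefore
$$\rho_g=2\int_0^1q^g(1-q)\Phi(q)\,dq,\qquad 0\le g<L.$$
Define
$$m_k=\sum_{g<L}\rho_g\,(g+\tfrac12)^k,\qquad \lambda=m_1+\sqrt{m_0m_2}.\tag{4}$$

The *type* of a pair of distinct gaps in a jammed column consists of their sizes and the number of sites between them. Let $\nu_i$ be the density of pairs of type $i$, keeping only types with $\nu_i>0$. Fix a pair of type $i$. Let $N_{ij}$ count the placements of a pair of type $j$ in the next column whose lower and upper gaps touch its lower and upper gaps, respectively. The matrix
$$M_{ij}=\sqrt{\nu_i}\,N_{ij}\sqrt{\nu_j}$$
is symmetric, banded and bounded on $\ell^2$. Let $\Lambda>0$ be its norm.

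**Theorem 3.** *(a) For $\phi_c<\phi<\phi_J$ we have $\beta_c(\phi)\le\lambda^{-2}$. Moreover, at every density $\phi<\phi_J$,*
$$P(T_d\le d^b)\to0\qquad\text{whenever } b<\ln\beta/\ln\lambda^{-2}.$$

*(b) As $\phi\uparrow\phi_J$, $\beta_c(\phi)\to1/\Lambda$, and $1<\lambda^{-1}\le1/\Lambda\le\lambda^{-2}$.*

*(c) If $\beta<1/\Lambda$, then $v(\phi)\to v(\phi_J)$. If $\beta>1/\Lambda$, then $v(\phi)=0$ for all $\phi<\phi_J$ close enough to $\phi_J$, although $v(\phi_J)>0$.*

The simulations of [2] use $L=10$ and, for their main transient, $\beta=0.4/0.1=4$. The classical jamming density is then $\phi_J=0.7696$ [14]. Hence $m_0=\phi_J/L<0.077$ and $m_1=1-\phi_J+\phi_J/2L>0.2685$. The step function equal to $\rho_g$ on $[g,g+1)$ is decreasing, so it is a mixture of uniform densities on intervals $[0,a]$. Cauchy–Schwarz then gives $m_0(m_2+m_0/12)\ge4m_1^2/3$. It follows that $\lambda>0.5777$ and $\lambda^{-2}<3$. At these parameters the transit time is proportional to $d$ in the jammed film, and exceeds $d^{1.26}$ with probability tending to one at *every* lower density.

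We now prove the theorems, beginning with the geometry of the film. Positive constants $c,C$ may change from line to line, and $B_n=[-n,n]^2$. A quantity is *negligible* in $n$ if it decays faster than every power of $n$. We use two elementary properties of the deposition.

*Locality.* The fate of a position depends only on positions reached from it by sequences of overlapping positions with decreasing arrival times. Such a sequence of $k$ steps exists with probability at most $(2L)^k/k!$. Suppose that no such sequence leads from a rectangle $A$ to vertical distance $r$. Then the film in $A$ agrees, for all $s$, with the film produced by the arrivals within that distance. This condition is itself local. It fails with probability at most $|A|\delta(r)$, where $\delta$ decays faster than every exponential.

*Insertion.* Let $s<\infty$, and suppose that a given position is empty. Redraw its arrival time conditioned to be below $s$, and the times of the overlapping positions conditioned to exceed $s$. This adds that chain and changes nothing else. Inserting a chain at a prescribed empty position thus costs at most a constant factor in probability.

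A *wall* is a sequence of touching gaps, one in each of several consecutive columns.

**Lemma 1.** *We have $\lambda<1$. In the jammed film, a given gap continues as a wall for $n$ further columns with probability at most $C\lambda^n$. For fixed $\varepsilon>0$ and large $n$, it does so within vertical distance $\varepsilon n$ with probability at least $c\lambda^n$. Furthermore $s_c<\infty$, and for each $s_1>s_c$, uniformly in $s\in[s_1,\infty]$,*
$$P(\text{the origin is in the bounding rectangle of a void with at least } n \text{ edges})\le Ce^{-cn}.\tag{5}$$

*Proof.* Distinct gaps in a column are at least $L$ apart. A gap of size less than $L$ therefore touches at most one gap in each adjacent column, and every jammed void is a single wall.

A gap of size $g$ is touched in the next column by one of size $g'$ with probability $(g+g'+1)\rho_{g'}$. This positive matrix has the eigenvector $\psi(g)=g+\frac12+\sqrt{m_2/m_0}$, with eigenvalue $\lambda$. Its row sums are $1-(L-1-g)m_0$, so $\lambda<1$. This gives the upper bound. Weighting a wall by $\psi(g_n)/(\lambda^n\psi(g_0))$ gives a Markov chain in which the gap midpoint makes bounded, conditionally symmetric steps. Kolmogorov's maximal inequality gives the lower bound.

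Let $f_s(r)$ be the probability that a given dual vertex lies in a void of diameter at least $r$. Tile the plane by $r\times r$ blocks. Call a block bad if a void joins it to distance $r$, or if the locality condition at distance $r$ fails for its $r$-neighbourhood. Badness depends only on arrivals within distance $O(r)$, and has probability at most $Crf_s(r)+Cr^2\delta(r)$.

If this probability is small enough, a Peierls count gives an exponential tail for clusters of bad blocks. A void of diameter above $4r$ meets only bad blocks, so its size has an exponential tail too. A union bound then gives (5).

The criterion holds for large $r$ if the mean diameter is finite, since then $rf_s(r)\to0$. In particular it holds at $s=\infty$. Since $f_s(r)\to f_\infty(r)$, it also holds for some finite $s$. Uniformity follows because voids shrink. ∎

By planar duality, the outer boundary of a trap $S(0)$ contains a simple dual arc $\Gamma$ that crosses only closed edges of $H_0$. It starts and ends on the line $x=-\frac12$, above and below the origin, and together with this line it encloses the trap. By (5), the diameter of a trap has an exponential tail for $s>s_c$.

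For $s>s_c$ the origin is also free with positive probability. Indeed, a large square is likely to be crossed by an open path that no void encloses, and the leftmost site of that path is free. An infinite cluster reaches every column to its right, because each vertical strip is cut by infinitely many rows of closed edges.

Let $u_h$ be the probability that $S(0)$ is a trap of depth $h$.

**Lemma 2.** *For $s_c<s<\infty$ there is $\zeta(s)\in(0,\infty)$ such that $u_h=e^{-\zeta h+o(h)}$.*

*Proof.* Call a finite cluster of a vertical strip a *capsule* if it meets each of the two end columns in exactly one chain. Let $A_n$ be the probability that the origin is the lowest site of the first chain of a capsule in columns $0,\dots,n-1$.

Start a second capsule with a chain exactly facing the last chain of the first. These two chains touch nothing else across the junction, so the union is a capsule. Independence of columns gives $A_{n+k}\ge A_nA_k$. As $A_1>0$, there is a finite $\zeta$ with $A_n=e^{-\zeta n+o(n)}$ and $A_n\le e^{-\zeta n}$. Requiring the $L$ sites facing the last chain to be empty gives $u_h\ge cA_{h+1}$. This is the lower bound, and with (5) it shows that $\zeta>0$.

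For the upper bound, we may assume that $\Gamma$ lies in $B_{h^2}$, at the cost of an error $Ce^{-ch^2}$. Fix its two endpoints, in at most $Ch^4$ ways. Let $F$ be the event that such an arc exists and that the origin is joined to column $h$ in $H_0$.

Given column $0$, the event $F$ and its mirror image in that column are independent and equally likely. Both therefore occur with probability at least $P(F)^2$. Their arcs then form a circuit, so the cluster of the origin in the whole plane lies in $B_{h^2}$ and reaches columns $\pm h$.

Insert a chain facing one of its leftmost chains, and another facing one of its rightmost chains. Both positions are empty, and the result is a capsule of more than $2h$ columns. There are polynomially many choices of these positions, so $P(F)^2\le h^Ce^{-2\zeta h}$. ∎

We define $\beta_c=e^\zeta$, so that $\alpha=\zeta/\ln\beta$.

**Lemma 3.** *Let $s<\infty$. Suppose that the origin is joined in $H_0$ to every column $n\ge0$ with probability at least $p_0>0$. Then with probability at least $\lambda^{2h}e^{-o(h)}$, the cluster $S(0)$ is a trap of depth $h$ with at most $h^4$ sites. In particular $\beta_c\le\lambda^{-2}$ for $s>s_c$.*

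*Proof.* Fix $\varepsilon>0$ and put $r=\lfloor\varepsilon h\rfloor$. Let $F_0$ be the event that the origin is joined to column $h$ within $[0,h]\times[-r,r]$.

Given $n$, choose $\ell$ so that the origin is joined to column $n-1$ within $[0,n-1]\times[-\ell,\ell]$ with probability at least $p_0/2$. By reflection, we can also prescribe the endpoint height to be nonnegative, or nonpositive, with probability at least $p_0/4$. Concatenate such paths in successive independent strips, always steering towards $y=0$. The result stays within height $2\ell$, so $P(F_0)\ge(p_0/4)^{h/n+2}$ for large $h$. As $n$ is arbitrary, $P(F_0)=e^{-o(h)}$.

Let $F_\pm$ be the event that the jammed film has a wall across columns $0,\dots,h$ at heights in $\pm[3r,5r]$. Lemma 1 and locality give
$$P(F_0\cap F_+\cap F_-)\ge c\lambda^{2h}e^{-o(h)}-Ch^2\delta(r/2)=\lambda^{2h}e^{-o(h)}.$$
The edges of these walls are also closed at time $s$. Independently, column $h+1$ is empty at heights $|y|\le5r$ with probability at least $e^{-(10r+L)s}$. These events together produce the required trap. Let $\varepsilon\to0$. ∎

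The rate $\lambda^2$ is that of two distant walls, the analogue of the planar formula in [7]. Nearby walls are correlated here, and the matrix $M$ accounts for this.

**Lemma 4.** *We have $\Lambda\le\lambda$, and $\zeta(s)\to-\ln\Lambda$ as $s\to\infty$. For each $\xi<-\ln\Lambda$, uniformly in large $s$, $\sum_{k\ge h}u_k\le Ce^{-\xi h}$.*

*Proof.* Two jammed walls never merge or exchange order. A pair of type $i$ occurs at a prescribed place, and continues for $n$ further columns, with probability
$$\sum_j\sqrt{\nu_i}\,(M^n)_{ij}\sqrt{\nu_j}.\tag{6}$$
Only $O(n)$ types $j$ contribute, so (6) is at most $Cn\Lambda^n$. Likewise, $(M^n)_{ii}$ is the conditional probability that the pair continues and ends with type $i$. It is at most $C\lambda^n$ by Lemma 1, so $\Lambda\le\lambda$ by the spectral theorem.

For an upper bound on $\zeta$, fix a finite set of types. At time $s$, count only those pairs of these types that enclose no gap of size $L$ or more. Their densities tend to $\nu_i$ and define a finite matrix $M'(s)$. Formula (6) holds for $M'(s)$. For large $s$, two walls made of such pairs therefore start around the origin, with the origin covered, and reach column $h$ with probability at least $c\|M'(s)\|^h$.

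Each chain between these walls overlaps a chain between them in the next column, because there is no empty run of $L$ sites there. The origin is thus joined to column $h$. Emptying a bounded number of sites in column $h+1$ closes the trap. Hence $\zeta(s)\le-\ln\|M'(s)\|$. Letting $s\to\infty$ and then enlarging the set of types gives $\limsup\zeta(s)\le-\ln\Lambda$.

For the converse, take a trap of depth at least $kn$, and consider the first $k$ strips of $n$ columns. Each strip is crossed by an open path of the trap. Since $\Gamma$ encloses this path, it contains a dual crossing of the strip above the path and another below it. These lie in different voids of the strip. Mark the edges at which they cross its first column.

By (5), $\Gamma$ has at most $Dkn$ edges, except with probability $Ce^{-cDkn}$. Record every $n$th vertex of $\Gamma$, rounded to $n\mathbb Z^2$. There are at most $C_D^k$ such records. Each confines $\Gamma$ to a set of at most $CDkn^2$ edges. The $2k$ marked edges can therefore be chosen in at most $(C_Dn^4)^k$ ways.

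Fix the marked edges. In a given strip, the film agrees with the jammed film within distance $3Ln$ of both marks, except with probability $Cn^2e^{-s}$. When it agrees, the two voids are jammed walls. The pair of gaps containing the marks has at most $L^4$ possible types and placements, so (6) bounds the probability of these walls by $Cn\Lambda^n$. The strips are independent, and so
$$\sum_{h\ge kn}u_h\le Ce^{-cDkn}+\Big[C_Dn^4\big(n\Lambda^n+n^2e^{-s}\big)\Big]^k.$$
The constants do not depend on large $s$. Choose $D$ with $cD>\xi$, then $n$, and then $s$, so that the bracket is at most $e^{-\xi n}$. ∎

We turn to the motion of the hole. The walk is reversible for $\pi(z)=\beta^{x(z)}$, and open edges have conductances comparable to $\beta^x$. We use the standard electrical identities for reversible chains [15]. Let $\sigma_n$ be the exit time from $B_n$.

**Lemma 5.** *Let $s\in(s_c,\infty]$. Except with $P^*$-probability negligible in $n$, the hole spends at most $n^2$ steps at free sites before $\sigma_n$, and $x_t\ge\sqrt n$ for all $t\ge\sigma_n$. The bound is uniform in $s\ge s_1>s_c$.*

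*Proof.* Put $K=\lceil\ln^2n\rceil$. By (5), we may assume that no void of diameter at least $K-2$ has a bounding rectangle meeting $B_{3n}$. Two facts then hold inside $B_{3n}$:

1. The leftmost site of any open path of diameter at least $K$ is free.
2. Every rectangle with sides at least $K$ has open crossings in both directions.

Let $z=(a,y)\in B_{2n}$ be free. Take horizontal crossings of $[a,a+3K]\times[y+2K,y+3K]$ and $[a,a+3K]\times[y-3K,y-2K]$, and a vertical crossing of $[a+2K,a+3K]\times[y-3K,y+3K]$. They form a barrier that an infinite path from $z$ in $H_a$ must meet. The vertical crossing contains a free site. Thus $z$ is joined within $H_a$, in at most $\kappa=CK^2$ steps, to a free site further to the right.

Repeating this gives a path from $z$ out of $B_{2n}$ whose $i$th edge $e_i$ has conductance $c(e_i)\ge c\,\pi(z)\beta^{i/\kappa}$. If $f$ vanishes outside $B_{2n}$, Cauchy–Schwarz along this path gives
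$$\pi(z)f(z)^2\le C\kappa\sum_i\beta^{-i/2\kappa}\,c(e_i)\,|\nabla f(e_i)|^2 .$$
An edge can be $e_i$ for at most $C(i+1)^2$ sites $z$. Writing $\mathcal E$ for the Dirichlet form, we obtain
$$\sum_{z\text{ free}}\pi(z)f(z)^2\le C\kappa^4\,\mathcal E(f).\tag{7}$$

Let $Y_k$ be the walk observed at its times on free sites and killed at $\sigma_{2n}$. It is reversible for $\pi$, and its Dirichlet form is $\mathcal E$ evaluated on harmonic extensions. By (7) and Perron–Frobenius, its transition operator has norm at most $e^{-\gamma}$, where $\gamma=cK^{-8}$. In the given film, therefore,
$$\Pr(Y_k=w)\le\beta^{x(w)/2}e^{-\gamma k}.$$
Summing over $w$ and $k$ shows that two events are negligible: that $Y$ survives $n^2-1$ steps, and that $x(Y_k)\le2\sqrt n$ for some $k\ge n/2K$.

By fact 1, the walk stays within distance $K+1$ of its last free site. So $Y$ has made at least $n/2K$ steps by time $\sigma_n$, and $x_t\ge\sqrt n$ throughout $[\sigma_n,\sigma_{2n}]$. Apply this at the scales $n,2n,4n,\dots$. ∎

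**Lemma 6.** *(a) Let $s_c<s<\infty$ and $0<\theta<\alpha$, or let $s=\infty$ and $\theta>0$. Then $P^*(\sigma_n>t)\le Cn^Ct^{-\theta}$ plus a term negligible in $n$.*

*(b) Let $s<\infty$. Suppose that $S(0)$ is a trap of depth $h$ with at most $h^4$ sites with probability at least $e^{-\xi h-o(h)}$. Then for large $t$ there is $h=O(\ln t)$ such that, with probability at least $t^{-\xi/\ln\beta-o(1)}$, the cluster $S(0)$ is a trap of depth $h$ and the hole avoids column $0$ at times $1,\dots,t$.*

*Proof.* (a) In the jammed film every chain overlaps a chain in the next column. All covered sites are then free, and Lemma 5 suffices.

For $s<\infty$, the hole can leave the free sites only by a forward hop, to some site $w$. It returns to them exactly when it leaves the trap $S=S(w)$. Let $h$ be the depth of this trap, and $G$ the Green function of the walk killed on leaving it. The resistance from any site of $S$ to the exits is at most $C|S|\beta^{-x(w)}$. From any starting point, the mean exit time is therefore at most
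$$\sum_{z\in S}G(z,z)\le C|S|^2\beta^h=:W(w).$$
Put $W(w)=0$ if $w$ is free or empty. By the Markov property, the $\theta$th moment of the exit time is at most $C_\theta W^\theta$. Lemma 2, (5) and Hölder's inequality give $E[W^\theta]<\infty$ for $\theta<\alpha$.

On the event of Lemma 5, $\sigma_n>t$ forces one of the first $n^2$ sojourns, entered in $B_{n+1}$, to last at least $t/n^2-1$. Markov's inequality and a sum over sojourns and entrance sites prove (a).

(b) Let $I$ be the part of the trap $S$ in column $0$, and $z$ a site of $S$ in column $h$. The effective conductance between $I$ and $z$ lies between $c/|S|$ and $|S|$. Hence from some $w\in I$ the walk reaches $z$ before returning to $I$ with probability at least $c/|S|^2$. By vertical translation invariance we may take $w$ to be the origin, losing a power of $h$ in probability.

Each excursion from $z$ hits $I$ with probability at most $|S|\beta^{-h}$. Take the least $h\ge2$ with $\beta^h\ge2th^4$. Then the first $t$ excursions avoid $I$ with probability at least $\frac12$. ∎

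The independence of columns now gives a renewal structure. Let $U_k$ be the step at which the hole first *attempts* to enter column $k\ge1$, and $z_k$ the target site. Up to that attempt, nothing in $H_k$ has been examined. On $\{U_k<\infty\}$, the film in $H_k$ seen from $z_k$, together with the later attempts, is therefore an independent copy of the original system. We call it the *copy at $k$*.

Let $\mathcal D$ be the event that the origin is covered and that no backward hop is ever attempted from column $0$. On $\mathcal D$ the origin is almost surely free. For $s>s_c$ we have $P(\mathcal D)>0$. Indeed, by Lemma 5 a hole with a free origin makes only finitely many such attempts. They are all blocked, so they can be deleted from its sequence of attempts.

Call $k$ a *regeneration level* if the copy at $k$ satisfies $\mathcal D$. Let $(R_0,\tau_0)$ be the first such level and its time $U_{R_0}$. Let $(R_i,\tau_i)$, $i\ge1$, be the later increments of level and time.

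**Lemma 7.** *Let $s\in(s_c,\infty]$. Under $P^*$ these pairs are finite and independent, and those with $i\ge1$ have a common law $(R,\tau)$. Both $R_0$ and $R$ have all moments. At jamming, so do $\tau_0$ and $\tau$. For $s<\infty$,*
$$P^*(\tau_0>t)\le t^{-\alpha+o(1)},\qquad P^*(\tau>t)=t^{-\alpha+o(1)}.\tag{8}$$

*Proof.* Test level $1$ for regeneration. If the test fails, wait until the failure is seen, and then test the first column not yet attempted. Given the past, each test succeeds with probability $P(\mathcal D)$.

A failure advances the tested level by more than $r$ only in two cases. Either the copy is a trap of diameter at least $r-2$, or it is free and its walk returns to column $0$ after $\sigma_{r-3}$. Both are negligible in $r$, by (5) and Lemma 5. Thus $R_0$ is bounded by a geometric sum of variables with all moments.

Given regeneration at $k$, the history up to $U_k$ determines which earlier levels regenerate. The event that $k$ is the first regeneration level therefore factors into an event of the past and the event $\mathcal D$ for the copy at $k$. By induction the pairs are independent, and $(R,\tau)$ has the law of $(R_0,\tau_0)$ under $P(\cdot\mid\mathcal D)$. Upper bounds for the first pair thus apply to all pairs.

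Take $n=\lceil t^\varepsilon\rceil$. Except with negligible probability, $R_0\le\sqrt n$ and hence $\tau_0\le\sigma_n$. Lemma 6(a), with $\varepsilon$ arbitrarily small, gives all the upper bounds.

For the lower bound, take $k=\lceil t^\varepsilon\rceil$ and apply Lemma 6(b), with $\xi=\zeta$, to the copy at $k$. Its hypothesis holds by Lemma 2 and (5). With $P$-probability at least $t^{-\alpha-o(1)}$, the hole reaches column $k$ and $T_{2k}-T_k>t$. The probability that it does so from a non-free origin, or with $R_0>k$, is negligible. In the remaining case $\tau_1+\dots+\tau_{2k}>t$. Hence $2k\,P^*(\tau>t/2k)\ge t^{-\alpha-o(1)}$. Let $\varepsilon\to0$. ∎

*Proof of Theorems 1 and 2.* Lemma 1 gives $\phi_c<\phi_J$. At jamming, or if $\alpha>1$, the mean $E^*\tau$ is finite. The law of large numbers gives $x_t/t\to v=E^*R/E^*\tau>0$ and $T_d/d\to1/v$. Bounded convergence completes (1).

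At jamming, or if $\alpha>2$, the centred variables $\tau_i-R_i/v$ have finite variance. It is positive, since $(R,\tau)$ can equal both $(1,1)$ and $(1,2)$. The central limit theorem for renewal–reward processes gives (2).

Now let $\alpha<1$. Then $E^*\tau=\infty$, so $x_t/t\to0$. For $\theta<\alpha$, subadditivity of the $\theta$th power gives
$$P^*(\tau_0+\dots+\tau_k>t)\le C(k+1)t^{-\theta}.\tag{9}$$
After time $\tau_0+\dots+\tau_k$ the hole stays beyond column $k$. Taking $k=\lfloor t^{\theta-\varepsilon}\rfloor$ gives the lower bound on $Q_d$ in (3). Taking $k=d$ gives $1-Q_d(t)\le P^*(T_d>t)\le d\,t^{-\alpha+o(1)}$.

Let $i_*$ be the first $i\ge1$ with $\tau_i>t$. Then $x_t\le R_0+\dots+R_{i_*}$. Wald's identity and (8) give $E^*x_t\le t^{\alpha+o(1)}$, which is the upper bound on $Q_d$. Since $P^*(T_d\le t)\le Q_d(t)$, we also obtain $\ln T_d/\ln d\to1/\alpha$.

Finally let $b>1/\alpha$. For $1\le i\le d/(4E^*R)$, consider the disjoint events
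$$\{i_*=i,\quad R_0+\dots+R_{i-1}\le d/3,\quad R_i\le d/6\}.$$
Here $d\,P^*(\tau>t)\to0$, and $P^*(R>d/6)$ is negligible. Each event thus has probability $t^{-\alpha+o(1)}$, uniformly in $i$. On each of them the hole has not passed column $d/2$ by time $t$. This gives the lower bound on $1-Q_d$. ∎

*Proof of Theorem 3.* Lemmas 1, 3 and 4 give (b) and the first claim of (a).

For the second claim of (a), if the hypothesis of Lemma 3 fails then $P(T_d<\infty)\to0$. Otherwise apply Lemma 6(b), with $\xi=\ln\lambda^{-2}$ and $t=\lceil d^b\rceil$, to the copies at multiples of $h+2$. The outcome of each trial is settled before the next copy is examined. There are at least $cd/\ln d$ trials, and $T_d\le d^b$ requires all of them to fail. Therefore
$$P(T_d\le d^b)\le\exp\big(-d^{\,1-b\xi/\ln\beta-o(1)}\big)\to0 .$$

The discontinuity in (c) follows from (b) and Theorems 1 and 2.

It remains to treat $\beta<1/\Lambda$. By (5) and Lemma 5, $P(\mathcal D)$ is approximated, uniformly in large $s$, by the probability of leaving $B_n$ before any backward attempt from column $0$. The latter converges as $s\to\infty$. So $P(\mathcal D)$ converges to its positive value at jamming.

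By Lemma 4, some moment of $W$ of order greater than one is bounded uniformly in large $s$. The proof of Lemma 7 then bounds a moment of order greater than one of all the regeneration pairs, uniformly in large $s$. Consequently $T_d/d\to1/v$ in probability, uniformly in large $s$.

For fixed $d$, the law of $T_d$ under $P^*$ converges to its law at jamming. This is because the films converge locally, and by (5) so does the conditioning event. Hence $v(\phi)\to v(\phi_J)$. ∎

In summary, the aligned-chain model has a sharp transition from non-dispersive to dispersive transport throughout $\phi_c<\phi<\phi_J$. Its location depends on the hopping probabilities only through the ratio $p_{+x}/p_{-x}$. As the film fills, the critical ratio tends to the finite value $1/\Lambda\le\lambda^{-2}$, yet the jammed film is non-dispersive at every field. Above $1/\Lambda$ the limits of large thickness and maximum density do not commute, which accounts for the sensitivity to missing chains found in [2]. We have not determined $\phi_c$ or treated the borderline $\alpha=1$, and for $\phi\le\phi_c$ we have only the bound in Theorem 3(a). The results concern independent carriers in two dimensions.
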